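\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sone}{\mathbf{S}^1}

\title{Homeomorphism groups of rabbits and the airplane\\ via products of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duchesne and Tarocchi characterized the regular rabbits and the airplane by topological axioms. They showed that the homeomorphism groups of these spaces are, as Polish groups, universal groups of biregular trees and a kaleidoscopic group. We give a short proof. Each of the spaces embeds in the product of its own circles, and the homeomorphisms that have to be constructed are restrictions of coordinatewise maps of this product.
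\end{abstract}

\section*{Introduction}

\subsection*{The spaces and their groups}

The basilica, the Douady rabbit and the airplane are quadratic Julia sets in which countably many circles are arranged in a tree-like pattern. Neretin \cite{Ner} described the homeomorphism group of the basilica through its action on a tree. Duchesne and Tarocchi \cite{DT} did the same for all regular rabbits and, with a dendrite in place of the tree, for the airplane. We reprove their theorem from the axioms.

A \textbf{Peano continuum} is a nonempty compact metrizable space that is connected and locally connected. Its \textbf{arcs} and \textbf{circles} are its subspaces homeomorphic to $[0,1]$ and to $\Sone=\mathbf{R}/\mathbf{Z}$. A subset \textbf{separates} two points if they lie in different components of its complement. The \textbf{order} of a point counts the components of its complement, and \textbf{cut points} are the points of order at least $2$.

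\begin{introdefinition}
A Peano continuum is a \textbf{rabbit} if:
\begin{itemize}
\item[(R1)] the points lying on more than one circle form a dense set;
\item[(R2)] for any two distinct circles, some cut point separates a point of the first from a point of the second;
\item[(R3)] every arc whose ends lie on circles is covered by finitely many circles.
\end{itemize}
It is \textbf{$n$-regular}, where $2\le n\le\infty$, if each of its cut points has order $n$.
\end{introdefinition}

\begin{introdefinition}
A Peano continuum is an \textbf{airplane} if:
\begin{itemize}
\item[(A1)] the cut points lying on circles form a dense set;
\item[(A2)] points on two distinct circles are always separated by a third circle;
\item[(A3)] the circles are pairwise disjoint;
\item[(A4)] no point has order greater than $2$.
\end{itemize}
\end{introdefinition}

\begin{remark}
In \cite{DT}, condition (R2) is worded for all pairs of points on distinct circles. Read literally this is too strong, since a point common to two circles is not separated from their other points. We ask for just one separated pair for each two circles. This is a weaker hypothesis, so no generality is lost.
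\end{remark}

Let $\Omega=\mathbf{Q}/\mathbf{Z}$. Let $\Aut(S)$ be the group of permutations of $\Omega$ that preserve the relation ``$\{a,c\}$ separates $b$ and $d$ in $\Sone$''. We write $[n]$ for a countable set of cardinality $n$. The universal groups $\U$ of Burger, Mozes and Smith \cite{BM,Smi} and the kaleidoscopic groups $\K$ of Duchesne, Monod and Wesolek \cite{DMW} are recalled in Sections~\ref{sec.rabbits} and~\ref{sec.airplane}. Homeomorphism groups carry the topology of uniform convergence.

\begin{introtheorem}[\cite{DT}]\label{thm.unique}
Any two airplanes are homeomorphic. For $2\le n\le\infty$, so are any two $n$-regular rabbits.
\end{introtheorem}

\begin{introtheorem}[\cite{DT}]\label{thm.groups}
If $\mathcal{R}_n$ is an $n$-regular rabbit, $2\le n\le\infty$, and $\mathcal{A}$ is an airplane, then there are isomorphisms of Polish groups
\[
\Homeo(\mathcal{R}_n)\cong\U(\Sym([n]),\Aut(S)),
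\qquad
\Homeo(\mathcal{A})\cong\K(\Aut(S)).
\]
\end{introtheorem}

Appendix~\ref{sec.existence} shows that all these spaces exist. It is not used in the proofs of the two theorems.

\subsection*{The method and its relation to earlier work}

The heart of both theorems is to lift a map of the tree or dendrite to a homeomorphism of the space. In \cite{DT} this is done once for rabbits and once for the airplane. Points are sorted into types, the end points of a rabbit are matched with the ends of its tree, the lift is defined type by type, and its continuity is checked using suitable subbases.

We replace these steps by one observation, Proposition~\ref{prop.lift}. The retractions of the space onto its circles embed it in their product. There, each circle is parallel to a coordinate axis, and the space is the closure of the union of these circles. The lift is then a product of circle homeomorphisms. It is bijective and continuous for free, and we never have to define it on the points that lie on no circle. The same retractions give the structure of the tree and of the dendrite, as well as the topology of the groups. The Baire category argument and the open mapping theorem used in \cite{DT} are not needed.

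The tree and the dendrite of circles, and the plan of coloring them compatibly with the circles, are taken from \cite{DT}. The retractions are classical in Whyburn's theory of cyclic elements \cite[Chapter IV]{Why}. Finite cacti are realized as unions of coordinate circles of a torus in the theory of operads, see for instance \cite[Section 4]{Hep}. The closest precedent we know for Proposition~\ref{prop.lift} is that isomorphic tree systems of compacta have homeomorphic limits \cite{Swi}, \cite[Lemma 2.7]{HS}. Those systems are indexed by simplicial trees, whereas a product requires no adjacency between circles and so also suits the airplane. Our two coloring lemmas use the idea behind the universality theorems of \cite{Smi,DMW}; compare \cite[Lemma 2.4]{DT2}. The sequel \cite{DT2} extends the results of \cite{DT} to all hyperbolic quadratic Julia sets. We do not treat that extension, and the comparison of proofs above is with \cite{DT} only.

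No result of \cite{DT,DT2} is used. We quote two uniqueness theorems on dendrites, stated in Section~\ref{sec.airplane}, which are already needed for the notation $\K(\Aut(S))$ to make sense. We also use the following textbook facts \cite[Chapter 8]{Nad}. An open subset of a Peano continuum has countably many components, and they are open and arcwise connected. A Hausdorff continuous image of a Peano continuum is a Peano continuum. In particular, a path with distinct ends contains an arc joining them.

\section{Circles as coordinates}

In this section $X$ is a rabbit or an airplane. By (R1) or (A1), the union of its circles is dense. Moreover, \emph{two distinct circles share at most one point}. For an airplane this follows from (A3). For a rabbit, the union of two circles with two common points would stay connected after the removal of any point, contrary to (R2).

\subsection{Retractions}

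A \textbf{wing} of a closed set $A\subseteq X$ is a component of $X\setminus A$.

\begin{lemma}\label{lem.retraction}
Let $A$ be a circle, or an arc that meets each circle in at most one point.
\begin{enumerate}
\item For $x\in X$, all paths from $x$ to $A$ first meet $A$ at the same point $r_A(x)$.
\item The map $r_A\colon X\to A$ is a continuous retraction. It is constant on each wing of $A$ and on each circle other than $A$.
\item For $p\in A$, the components of $X\setminus\{p\}$ are the wings that $r_A$ maps to $p$ and the sets $r_A^{-1}(I)$, where $I$ is a component of $A\setminus\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that two paths from $x$ first meet $A$ at points $p\ne q$. Their initial segments contain an arc from $p$ to $q$ that meets $A$ only at its ends. Together with an arc of $A$, it forms a circle other than $A$ through $p$ and $q$, which is impossible.

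2. Wings are open and path-connected, so $r_A$ is constant on each of them and continuous outside $A$. If $U$ is a connected open neighborhood of a point of $A$, paths inside $U$ show that $r_A(U)\subseteq U$. So $r_A$ is also continuous at the points of $A$. If $D\neq A$ is a circle, then $D\setminus A$ is connected and dense in $D$, so $r_A$ is constant on $D$.

3. The listed sets are open and partition $X\setminus\{p\}$. Each $r_A^{-1}(I)$ is connected, because any $x$ is joined to $r_A(x)$ by a path on which $r_A$ is constant.
\end{proof}

For distinct circles $C$ and $D$, we regard $r_C(D)$ as a point of $C$. We denote by $K_C$ the set of cut points of $X$ that lie on $C$.

\begin{lemma}\label{lem.cut}
The set $K_C$ is countable and dense in $C$, and it contains $r_C(D)$ for every circle $D\ne C$. In particular, a point lying on two circles is a cut point.
\end{lemma}

\begin{proof}
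By Lemma~\ref{lem.retraction}(3), $K_C$ is the set of values of $r_C$ on the countably many wings of $C$. This gives everything but density. Now the cut points are dense in $X$ by (R1) or (A1), and the continuous surjection $r_C$ maps all of them into $K_C$.
\end{proof}

\subsection{The embedding in a product of circles}

\begin{lemma}\label{lem.arc}
Every arc of $X$ meets some circle in at least two points.
\end{lemma}

\begin{proof}
Let $A$ be a counterexample, so that Lemma~\ref{lem.retraction} applies to it. Since the union of the circles is dense in $X$, the points $r_A(D)$, with $D$ a circle, are dense in $A$.

If $X$ is an airplane, choose $D$ such that $p=r_A(D)$ is not an end of $A$. The wing containing $D\setminus A$ is mapped to $p$. So $p$ has order at least $3$ by Lemma~\ref{lem.retraction}(3), contrary to (A4).

If $X$ is a rabbit, choose circles with $r_A(D)\ne r_A(E)$ and an arc $B$ from $D$ to $E$. The connected set $r_A(B)$ has at least two points, and it is finite by (R3). This is absurd.
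\end{proof}

\begin{proposition}\label{prop.lift}
The map $r=(r_C)_C\colon X\to\prod_C C$, where $C$ ranges over the circles of $X$, is a topological embedding.

Let $X'$ also be a rabbit or an airplane, and let $C\mapsto C'$ be a bijection from the circles of $X$ to those of $X'$. Let $h_C\colon C\to C'$ be homeomorphisms such that
\begin{equation}\label{eq.compatible}
h_C(r_C(D))=r_{C'}(D')\qquad\text{for all circles } C\ne D.
\end{equation}
Then some homeomorphism $X\to X'$ extends all the $h_C$.
\end{proposition}

\begin{proof}
Let $x\ne y$. An arc from $x$ to $y$ meets some circle $C$ in at least two points. Its first and last points on $C$ are $r_C(x)$ and $r_C(y)$, which therefore differ. So $r$ is a continuous injection of a compact space into a Hausdorff space, hence an embedding. Let $r'$ be the corresponding embedding of $X'$.

The product of the maps $h_C$ is a homeomorphism $h\colon\prod C\to\prod C'$. For a circle $D$ and $x\in D$ we have
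\[
h(r(x))=r'(h_D(x)).
\]
Indeed, both sides have coordinate $h_D(x)$ at $D'$, and their other coordinates agree by \eqref{eq.compatible}. So $h$ maps $r(D)$ onto $r'(D')$. Taking the union over $D$ and then the closure, we find that $h$ maps $r(X)$ onto $r'(X')$. The required homeomorphism is $(r')^{-1}\circ h\circ r$.
\end{proof}

\subsection{Charts}\label{sub.charts}

A \textbf{chart} of a circle $C$ is a homeomorphism $C\to\Sone$ that maps $K_C$ onto $\Omega$. Given distinct $p,q\in K_C$ and distinct $i,j\in\Omega$, there is a chart with $p\mapsto i$ and $q\mapsto j$. To see this, apply Cantor's theorem on countable dense linear orders to each of the two arcs from $p$ to $q$.

The elements of $\Aut(S)$ are exactly the permutations of $\Omega$ that extend to homeomorphisms of $\Sone$. Indeed, after composition with a rotation, an element of $\Aut(S)$ fixes $0$. It then preserves betweenness on $\mathbf{Q}\cap(0,1)$, so it is monotone and extends. The converse is clear.

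\section{The rabbits}\label{sec.rabbits}

\subsection{The tree of circles}

Let $X$ be a rabbit. Let $T$ be the bipartite graph whose vertices are the cut points and the circles of $X$, with $p$ adjacent to $C$ when $p\in C$.

\begin{proposition}\label{prop.tree}
The graph $T$ is a tree. The set of neighbors of a circle $C$ is $K_C$, and the neighbor in the direction of another circle $D$ is $r_C(D)$. The degree of a cut point equals its order.
\end{proposition}

\begin{proof}
An arc between two given circles is covered by finitely many circles, by (R3). Since these are closed and the arc is connected, the given circles are linked by a finite chain of circles in which consecutive ones meet. They meet at cut points by Lemma~\ref{lem.cut}. Any cut point separates two points lying on circles, so it lies on a circle by (R3). Hence $T$ is connected.

Let $C,p_1,C_1,\dots,p_m,C_m$ be a path in $T$ with distinct vertices. The map $r_C$ is constant on each $C_i$ and consecutive circles meet, so $r_C(C_m)=p_1$. In particular $C_m$ contains no point of $C$ other than $p_1$, so $T$ has no cycle. This proves the first two assertions.

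Let $p$ be a cut point. Each circle $C$ through $p$ gives a component $U_C=r_C^{-1}(C\setminus\{p\})$ of $X\setminus\{p\}$. These components are distinct, since $r_C(D)=p$ for every other circle $D$ through $p$. Conversely, any component meets some circle $D$. Let $C$ be the neighbor of $p$ in the direction of $D$. Then $D=C$ or $r_C(D)\ne p$, so the component is $U_C$.
\end{proof}

\subsection{Legal colorings and the universal group}

Suppose that $X$ is $n$-regular, so that $T$ is the $(n,\infty)$-biregular tree. A \textbf{legal coloring} \cite{Smi} consists of a bijection $k_v$ for each vertex $v$. It maps the neighbors of $v$ onto $[n]$ if $v$ is a cut point, and onto $\Omega$ if $v$ is a circle. One requires that $k_v(w)$ depend only on $w$, and we call it the color of $w$.

The group $\U(\Sym([n]),\Aut(S))$ consists of the automorphisms $\varphi$ of $T$ that preserve each class of the bipartition and satisfy
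\begin{equation}\label{eq.local}
k_{\varphi(C)}\circ\varphi\circ k_C^{-1}\in\Aut(S)\qquad\text{for every circle }C.
\end{equation}
There is no condition at the cut points, where the local group is the full symmetric group. The topology is that of pointwise convergence on vertices.

Any two legally colored $(n,\infty)$-biregular trees admit a color-preserving isomorphism: match two vertices of the same class and color, and proceed outwards by matching neighbors of equal color. So the group does not depend on the coloring, up to isomorphism.

\begin{lemma}\label{lem.legal}
The tree $T$ has a legal coloring in which each $k_C$ is the restriction of a chart of $C$.
\end{lemma}

\begin{proof}
Choose a root and a color for it, then choose the maps $k_v$ in order of distance from the root. At most one value of $k_v$ is prescribed, namely the color of the parent of $v$. One value can always be prescribed, both for a bijection onto $[n]$ and for a chart.
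\end{proof}

\section{The airplane}\label{sec.airplane}

\subsection{The dendrite of circles}

A \textbf{dendrite} is a Peano continuum without circles. Any two of its points are joined by a unique arc. Its points of order at least $3$, called \textbf{branch points}, form a countable set \cite[Chapter 10]{Nad}. The \textbf{branches} at a point are the components of its complement. Up to homeomorphism, there is exactly one nondegenerate dendrite whose branch points all have infinite order and meet every arc \cite[Theorem 6.2]{CD}. This is the Wa\.zewski dendrite $D_\infty$.

Let $X$ be an airplane, and let $\pi\colon X\to Q$ be the quotient map that collapses each circle $C$ to a point, still denoted by $C$.

\begin{lemma}\label{lem.separate}
Two distinct points $x,y\in X$ that lie on no common circle are separated by a circle.
\end{lemma}

\begin{proof}
Let $A$ be an arc from $x$ to $y$. By Lemma~\ref{lem.arc} it meets a circle $D$. Since $A\not\subseteq D$, some subarc misses $D$, and this subarc meets a second circle. By (A2), there are thus points $u,v\in A$, with $u$ before $v$, in different wings of some circle $C$. So $A$ meets $C$ between $u$ and $v$. It cannot also meet $C$ before $u$, since the two paths from $u$ along $A$ would then first meet $C$ at different points. Hence $x$ lies in the wing of $u$. Likewise, $y$ lies in the wing of $v$.
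\end{proof}

\begin{proposition}\label{prop.dendrite}
The space $Q$ is homeomorphic to $D_\infty$, and its branch points are the circles of $X$. The map $r_C$ induces a bijection from the branches at $C$ to $K_C$, which sends the branch containing another circle $D$ to $r_C(D)$.
\end{proposition}

\begin{proof}
By (A3), each wing of $C$ is a union of fibers of $\pi$. So the images of these wings partition $Q\setminus\{C\}$ into connected open sets, which are its components. By Lemma~\ref{lem.separate}, any two points of $Q$ lie in different such sets for some $C$. It follows that $Q$ is Hausdorff, hence a Peano continuum. It also follows that $Q$ contains no circle, and that each arc of $Q$ contains one of the points $C$.

By (A4) and Lemma~\ref{lem.retraction}(3), exactly one wing of $C$ is mapped to each point of $K_C$. This gives the stated bijection and shows that $C$ has infinite order in $Q$. If $x$ lies on no circle, then $Q\setminus\{\pi(x)\}=\pi(X\setminus\{x\})$ has at most two components by (A4). So there are no other branch points.
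\end{proof}

\subsection{Kaleidoscopic colorings and the kaleidoscopic group}

A \textbf{coloring} of $Q$ consists of a bijection $k_C$ from the branches at $C$ to $\Omega$, for each branch point $C$. Write $k_C(D)$ for the color of the branch containing $D$. The coloring is \textbf{kaleidoscopic} if, for all branch points $D\ne E$ and all colors $i\ne j$, some branch point $C$ strictly between $D$ and $E$ has $k_C(D)=i$ and $k_C(E)=j$. For such a coloring, $\K(\Aut(S))$ is the group of homeomorphisms $\varphi$ of $Q$ that satisfy \eqref{eq.local}. Its topology is that of pointwise convergence on the discrete set of branch points.

Any two copies of $D_\infty$ with kaleidoscopic colorings admit a color-preserving homeomorphism \cite[Theorem 3.4]{DMW}. So this group too is independent of the coloring, up to isomorphism.

\begin{lemma}\label{lem.kaleidoscopic}
The dendrite $Q$ has a kaleidoscopic coloring in which each $k_C$, viewed as a map on $K_C$, is the restriction of a chart of $C$.
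\end{lemma}

\begin{proof}
Enumerate the quadruples $(D,E,i,j)$ with $D\ne E$ and $i\ne j$. For each in turn, pick a circle $C$ not used so far among the infinitely many strictly between $D$ and $E$. The points $r_C(D)$ and $r_C(E)$ are distinct, so we can give $C$ a chart that sends them to $i$ and $j$. Give arbitrary charts to the circles that are never picked.
\end{proof}

\section{Uniqueness and identification of the groups}

Let $X$ and $X'$ be two $n$-regular rabbits or two airplanes. Let $Y$ and $Y'$ be their trees or dendrites of circles, colored as in Lemma~\ref{lem.legal} or~\ref{lem.kaleidoscopic}. An \textbf{isomorphism} $\varphi\colon Y\to Y'$ means a tree isomorphism that maps circles to circles, or a homeomorphism of dendrites. It is determined by its effect on circles. Indeed, a cut point of a rabbit is the only common neighbor of two circles, and branch points are dense in $D_\infty$.

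By Propositions~\ref{prop.tree} and~\ref{prop.dendrite}, the action of $\varphi$ on the neighbors or branches at $C$ is a bijection $\varphi_C\colon K_C\to K_{\varphi(C)}$, and
\begin{equation}\label{eq.directions}
\varphi_C(r_C(D))=r_{\varphi(C)}(\varphi(D))\qquad\text{for all circles }C\ne D.
\end{equation}
Call $\varphi$ \textbf{admissible} if it satisfies \eqref{eq.local}. Since the colorings come from charts, Section~\ref{sub.charts} shows that this holds exactly when each $\varphi_C$ extends to a homeomorphism $C\to\varphi(C)$.

\begin{proposition}\label{prop.bijection}
Sending a homeomorphism $g\colon X\to X'$ to the induced isomorphism $g_*\colon Y\to Y'$ gives a bijection onto the set of admissible isomorphisms.
\end{proposition}

\begin{proof}
We have $(g_*)_C=g|_{K_C}$. So $g_*$ is admissible, and it determines $g$ on the dense set $\bigcup_C K_C$. Conversely, let $\varphi$ be admissible. By \eqref{eq.directions}, the extensions of the maps $\varphi_C$ satisfy \eqref{eq.compatible}. Proposition~\ref{prop.lift} gives a homeomorphism $g$ with $g(C)=\varphi(C)$ for all $C$, and so $g_*=\varphi$.
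\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.unique}]
There is a color-preserving isomorphism $Y\to Y'$. It is admissible, so it is induced by a homeomorphism $X\to X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.groups}]
Take $X'=X$, with the same coloring. By definition, the group $G$ of admissible automorphisms of $Y$ is $\U(\Sym([n]),\Aut(S))$ or $\K(\Aut(S))$. By Proposition~\ref{prop.bijection}, $g\mapsto g_*$ is a group isomorphism from the Polish group $\Homeo(X)$ onto $G$. In both cases, the stabilizers of the countably many circles form a subbasis of identity neighborhoods of $G$.

Let $x\ne y$ be points of a circle $C$. As $r_C$ is constant on every other circle, we have $g(C)=C$ if and only if $r_C(g(x))\ne r_C(g(y))$. This is an open condition on $g$, so $g\mapsto g_*$ is continuous.

Conversely, suppose that $(g_m)_*\to\mathrm{id}$, and fix a circle $C$. Then $g_m(C)=C$ for large $m$. Each point of $K_C$ has the form $r_C(D)$, so it is fixed by $g_m$ for large $m$. A homeomorphism of $C$ that fixes at least three given points preserves each interval between consecutive ones. Since $K_C$ is dense, $g_m|_C\to\mathrm{id}$ uniformly. For large $m$ we have $r_C\circ g_m=g_m\circ r_C$, so $r_C\circ g_m\to r_C$ uniformly. This holds for every $C$, so $r\circ g_m\to r$ uniformly. Finally, $r^{-1}$ is uniformly continuous on the compact set $r(X)$, and therefore $g_m\to\mathrm{id}$ uniformly.
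\end{proof}

\appendix

\section{Rabbits and the airplane as subsets of a torus}\label{sec.existence}

The embedding of Proposition~\ref{prop.lift} also tells us how to construct the spaces. Let $Y$ be a colored $(n,\infty)$-biregular tree or a colored copy of $D_\infty$. Let $V$ be the set of vertices whose neighbors are colored by $\Omega$, or the set of branch points. For distinct $v,w\in V$, let $k_v(w)\in\Omega$ be the color of the direction from $v$ to $w$. Put
\[
C_w=\{x\in(\Sone)^V \mid x_v=k_v(w)\text{ for all }v\ne w\},
\qquad
X=\overline{\textstyle\bigcup_{w\in V}C_w}.
\]

\begin{proposition}
The space $X$ is an $n$-regular rabbit if $Y$ is the tree, and an airplane if $Y$ is the dendrite.
\end{proposition}

\begin{proof}
Among three elements of $V$, at most one lies between the other two. So all points of the sets $C_u$, and hence all $x\in X$, satisfy
\begin{equation}\label{eq.either}
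x_v=k_v(w)\quad\text{or}\quad x_w=k_w(v)\qquad\text{whenever }v\ne w.
\end{equation}

\emph{The space is a Peano continuum.} We use the classical argument for monotone inverse limits \cite{Cap}. For a nonempty finite $F\subseteq V$, let $X_F$ be the projection of $X$ to $(\Sone)^F$. Given $u\notin F$, choose $w\in F$ with no element of $F$ strictly between $u$ and $w$. The projection of $C_u$ then lies in that of $C_w$. So $X_F$ is the union of the projections of the $C_w$ with $w\in F$, and in particular it is locally connected.

For $w\notin F$, \eqref{eq.either} shows that the fibers of $X_{F\cup\{w\}}\to X_F$ are points, except for one circle over $(k_v(w))_{v\in F}$. Preimages of connected sets under a closed continuous surjection with connected fibers are connected. Adding the elements of $V$ one at a time, we see that the fibers of $X\to X_F$ are inverse limits of continua, hence connected. So connected subsets of $X_F$ have connected preimages in $X$. Thus $X$ is connected (take $|F|=1$) and has a basis of connected open sets.

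\emph{Its circles.} Let $r_w\colon X\to C_w$ be the retraction that keeps the coordinate $x_w$. By \eqref{eq.either} it is locally constant outside $C_w$. So for $p\in C_w$, the set $W=r_w^{-1}(p)\setminus\{p\}$ is open and closed in $X\setminus\{p\}$. Consequently, a circle that meets $W$ lies in $r_w^{-1}(p)$, and so does an arc with both ends in $r_w^{-1}(p)$. On any circle of $X$ some $r_w$ is nonconstant, so this circle lies in $C_w$ and equals it.

Two circles $C_v\ne C_w$ are disjoint if an element of $V$ lies strictly between $v$ and $w$, and otherwise they share one point. The point $p=r_w(C_v)$ separates $C_v\setminus\{p\}$ from $C_w\setminus\{p\}$. As $v$ varies, these are the points of $C_w$ with $x_w\in\Omega$. This proves (R2) and (A1).

\emph{The dendrite case.} Any distinct $v,w\in V$ have some $u\in V$ strictly between them, and $r_u$ takes different values on $C_v$ and $C_w$. This gives (A3) and (A2). Suppose that $X\setminus\{x\}$ has three distinct components. They meet circles $C_a,C_b,C_c$, which are distinct because a circle minus a point is connected. Let $u\in V$ be the common point of the arcs $[a,b]$, $[b,c]$ and $[c,a]$. At least two of the three circles meet $r_u^{-1}(C_u\setminus\{r_u(x)\})$, a connected set that avoids $x$. This contradiction proves (A4).

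\emph{The tree case.} A point $x\in C_w$ lies on $n$ circles if $x_w\in\Omega$, and on one circle otherwise. This gives (R1). Let $A$ be an arc from $C_a$ to $C_b$, and let $F$ be the finite set $V\cap[a,b]$. For $v\notin F$, the map $r_v$ takes the same value at both ends of $A$, so it is constant on $A$. Hence $x_v=k_v(w)$ for all $x\in A$, $v\notin F$ and $w\in F$. By the description of $X_F$, it follows that $A\subseteq\bigcup_{w\in F}C_w$, which is (R3). So $X$ is a rabbit, and it is $n$-regular by Proposition~\ref{prop.tree}.
\end{proof}

\begin{thebibliography}{DMW19}

\bibitem[BM00]{BM}
M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci. 92 (2000), 113--150.

\bibitem[Cap54]{Cap}
C.~E.~Capel, \emph{Inverse limit spaces}, Duke Math. J. 21 (1954), 233--245.

\bibitem[CD94]{CD}
W.~J.~Charatonik and A.~Dilks, \emph{On self-homeomorphic spaces}, Topology Appl. 55 (1994), 215--238.

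\bibitem[DMW19]{DMW}
B.~Duchesne, N.~Monod and P.~Wesolek, \emph{Kaleidoscopic groups: permutation groups constructed from dendrite homeomorphisms}, Fund. Math. 247 (2019), 229--274. arXiv:1801.09787.

\bibitem[DT26a]{DT}
B.~Duchesne and M.~Tarocchi, \emph{Homeomorphism groups of basilica, rabbit and airplane Julia sets}, J. \'Ec. polytech. Math. 13 (2026), 255--320. arXiv:2502.07762.

\bibitem[DT26b]{DT2}
B.~Duchesne and M.~Tarocchi, \emph{Homeomorphism types and groups of hyperbolic quadratic Julia sets}, arXiv:2612.13260.

\bibitem[Hep10]{Hep}
R.~Hepworth, \emph{Groups, cacti and framed little discs}, arXiv:1009.3260.

\bibitem[HS23]{HS}
N.~Hoda and J.~\'Swi\k{a}tkowski, \emph{Trees of graphs as boundaries of hyperbolic groups}, arXiv:2312.15827.

\bibitem[Nad92]{Nad}
S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem[Ner23]{Ner}
Yu.~A.~Neretin, \emph{On the group of homeomorphisms of the Basilica}, arXiv:2303.11482.

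\bibitem[Smi17]{Smi}
S.~M.~Smith, \emph{A product for permutation groups and topological groups}, Duke Math. J. 166 (2017), 2965--2999.

\bibitem[Swi13]{Swi}
J.~\'Swi\k{a}tkowski, \emph{Trees of metric compacta and trees of manifolds}, arXiv:1304.5064.

\bibitem[Why42]{Why}
G.~T.~Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}

\end{document}
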